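\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\tr}{tr}

\title{Optimal accuracy of iterated multiscale bootstrap\\ for testing regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $p$-values for the hypothesis that a multivariate normal mean lies in a given region. The multiscale-double bootstrap is known to have bias $O(n^{-2})$ when the boundary of the region is smooth. We determine how small the bias can be made. The multiscale bootstrap with $m$ nested levels has bias of order $n^{-(2m+1)/2}$, with an explicit geometric coefficient, so two levels already give fifth-order accuracy. For boundaries of H\"older smoothness $s>1$, a fixed number of levels and about $\log n$ scales give bias $O(n^{-(s-1)/2}(\log n)^{-s/2})$. This rate, including the logarithm, is minimax among all tests whose power increases across the boundary at a rate bounded away from zero. For analytic boundaries we construct a nonrandomized $p$-value with bias $e^{-cn}$, and for Gevrey boundaries of index $\vartheta$ one with bias $\exp(-cn^{1/(2\vartheta-1)})$. These rates are also minimax, up to the value of $c$.
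\end{abstract}

\section{Introduction}

We observe $Y\sim N_{q+1}(\mu,I_{q+1})$, $q\ge1$, and wish to test the hypothesis $\mu\in H$ for a known closed region $H\subset\R^{q+1}$. This is the problem of regions of \citet{ET98}. The sample size enters through $H=\sqrt n\,H_0$, as it does when $Y$ is $\sqrt n$ times a sample mean. For a possibly randomized test $\phi$ of nominal level $\alpha$, with power function $\Pi(\mu)=E_\mu\phi(Y)$, put
\[
\bias(\phi)=\sup_{\mu\in\partial H}|\Pi(\mu)-\alpha|,\qquad
\slope(\phi)=\inf_{\mu\in\partial H}\partial_{\nu}\Pi(\mu),
\]
where $\partial_\nu$ is the outward normal derivative. Accuracy of order $j$ means a bias of $O(n^{-j/2})$. The slope is needed to exclude tests such as $\phi\equiv\alpha$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, $\bar\Phi=1-\Phi$, and $z_\alpha=\Phi^{-1}(\alpha)$. By the Neyman--Pearson lemma, an unbiased test has slope at most $\varphi(z_\alpha)$.

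The bootstrap probability (BP) of \citet{F85} is the frequency with which replicates of $Y$ fall in $H$. It is first-order accurate. Third-order accuracy is reached by the double bootstrap probability (DBP) of \citet{ET98}, and by the multiscale bootstrap (AU) of \citet{S02,S04}, which extrapolates the resampling variance to $-1$. \citet{S14} combined the two into the multiscale-double bootstrap (DAU) and proved that it is fourth-order accurate. \citet{S08} analysed extrapolation of high degree after linearizing about a flat boundary, and \citet{TS17} extended the method to selective inference.

The general theory of bootstrap iteration \citep{B87,HM88} gives any fixed order of accuracy when there is enough smoothness. \citet{LY03,LY05} showed that resampling from a constrained estimate gains two orders per iteration. These results do not tell what accuracy is possible for a boundary of given smoothness. Exact similarity, a classical subject \citep{W58,Li68}, is out of reach in general. Indeed $\Pi$ is real analytic, so a test with zero bias and positive slope can exist only when $\partial H$ is analytic.

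In this paper we find the best possible rate. We begin with the $p$-value $p_m$ obtained by calibrating AU $m-1$ times. Its rejection probability on a smooth boundary is
\begin{equation}\label{eq:main}
P_\mu(p_m<\alpha)=\Phi\Bigl[z_\alpha+\tfrac43\bigl(-\tfrac12\Delta\bigr)^{m-1}\gamma_3(\mu)\Bigr]+O(n^{-m-1})
\end{equation}
(Theorem~\ref{thm:order}). Here $\gamma_3$ is the cubic curvature invariant of \citet{S14} and $\Delta$ is the Laplace--Beltrami operator of $\partial H$. The gain of two orders per level is the one found by Lee and Young; formula (\ref{eq:main}) identifies the remaining bias, and shows that the multiscale-double bootstrap is fifth-order accurate. Our main results are Theorems~\ref{thm:holder}--\ref{thm:gevrey}, which give the following minimax rates for tests with slope bounded away from zero.
\begin{center}
\begin{tabular}{lll}
\hline
boundary & minimax bias & attained by\\
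\hline
H\"older, $s>1$ & $n^{-(s-1)/2}(\log n)^{-s/2}$ & $p_m$ with $2m+2>s$ and $\asymp\log n$ scales\\
Gevrey, $\vartheta>1$ & $\exp\{-\Theta(n^{1/(2\vartheta-1)})\}$ & Newton calibration\\
analytic & $\exp\{-\Theta(n)\}$ & Newton calibration\\
\hline
\end{tabular}
\end{center}
All the proposed tests have slope tending to $\varphi(z_\alpha)$, so no local power is lost to first order. We know of no earlier result giving these rates.

Several ideas come from elsewhere. The linearized bias operator in Section~\ref{sec:analysis} is that of \citet{S08}. Bias reduction for \emph{estimators} under finite smoothness, which is a linear problem, is studied by \citet{JH20} and \citet{KZ21}, and logarithmic gains from polynomial approximation go back to \citet{LNS99}. Section~\ref{sec:analytic} uses the imaginary normal noise of \citet{St89}, a contour deformation and Neumann series from analytic microlocal analysis \citep{BK67,Sj82}, and Newton's method on shrinking domains \citep{M66}. All proofs are in the Appendix.

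\section{Bootstrap methods}

\subsection{Classes of surfaces}

Fix $r_0,L_0>0$. A \emph{chart} at a point of $\partial H_0$ consists of orthonormal coordinates $(u,v)\in\R^q\times\R$ centred at that point and a function $h_0$ on $\{|u|<r_0\}$, such that $H_0$ coincides with $\{v\le-h_0(u)\}$ in the ball of radius $r_0$.

For $s>1$, let $k$ be the largest integer less than $s$. We write $H_0\in\mathcal C^s$ if every boundary point has a chart in which the partial derivatives of $h_0$ of orders $1,\dots,k$ are bounded by $L_0$, and those of order $k$ are H\"older with exponent $s-k$ and constant $L_0$. For $\vartheta\ge1$, we write $H_0\in\mathcal G^\vartheta$ if instead the partial derivatives of each order $j\ge1$ are bounded by $L_0^j(j!)^\vartheta$. The class $\mathcal G^1$ consists of analytic boundaries. A compact domain of the corresponding smoothness belongs to the class for suitable $r_0,L_0$.

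By the implicit function theorem (\citealp{K79}, for $\mathcal G^\vartheta$), we may change $r_0,L_0$ and use \emph{tangent} charts, in which $\nabla h_0(0)=0$. With $\eps=n^{-1/2}$, the boundary of $H$ is then given locally by
\[
v=-h(u),\qquad h(u)=\eps^{-1}h_0(\eps u).
\]
Put $D=\frac12\nabla^2h(0)$ and $\gamma_j=\tr(D^j)$, $j=1,2,3$. These are functions on $\partial H$, and $\Delta^{m-1}\gamma_3=O(\eps^{2m+1})$. Throughout, $n$ is large, and the constants $c,C>0$ are uniform over $H_0$ in the class and over $\mu\in\partial H$.

\subsection{Iterated multiscale bootstrap}

For a variance $t>0$, let
\[
\mathrm{BP}_t(y)=P(Y^*\in H),\quad Y^*\sim N_{q+1}(y,tI_{q+1}),\qquad
\psi_t(y)=\sqrt t\,\bar\Phi^{-1}(\mathrm{BP}_t(y)).
\]
An \emph{extrapolation of degree $d$} is a finite set of scales $t_j\in[\frac12,2]$ and weights $w_j$ with $\sum_jw_jt_j^i=(-1)^i$ for $0\le i\le d$. Let $\hat\mu(y)$ be a measurable choice of a point of $\partial H$ nearest to $y$. Calibration of a statistic $T$ is the operation
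\[
\cP T(y)=\Phi^{-1}\bigl[P\{T(Y^+)<T(y)\}\bigr],\qquad Y^+\sim N_{q+1}(\hat\mu(y),I_{q+1}).
\]
We define
\[
T_1=\sum_jw_j\psi_{t_j},\qquad T_{m+1}=\cP T_m,\qquad p_m=\bar\Phi(T_m).
\]
Thus $p_1$ is AU, and $p_m$ uses $m$ levels of resampling. The DAU of \citet{S14} calibrates first and extrapolates afterwards, so that $\mathrm{DAU}=\bar\Phi(\sum_jw_j\cP\psi_{t_j})$. As in that paper, Monte Carlo error is ignored.

\begin{theo}[Rejection probability of the iterated multiscale bootstrap]\label{thm:order}
Fix $m\ge1$ and an extrapolation of degree $d\ge2$. For $H_0\in\mathcal C^{2m+3}$, formula (\ref{eq:main}) holds uniformly in $\mu\in\partial H$ and $0<\alpha<1$. If $d\ge5$ and $H_0\in\mathcal C^7$, then also
\[
P_\mu(\mathrm{DAU}<\alpha)=\Phi\bigl(z_\alpha-\tfrac23\Delta\gamma_3(\mu)\bigr)+O(n^{-3})=\alpha+O(n^{-5/2}).
\]
\end{theo}

The case $m=1$ is the AU formula in Theorem~5 of \citet{S14}. If $\partial H_0$ is compact and connected and $\gamma_3$ is not constant, then $\Delta^{m-1}\gamma_3\not\equiv0$, and the order of $p_m$ is exactly $2m+1$.

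\subsection{Increasing the number of scales}

When smoothness is limited, the choice of weights matters. Fix a $C^\infty$ function $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac34,1]$. Define weights by expanding its Bernstein polynomial:
\begin{equation}\label{eq:bern}
\chi_N(x)=\sum_{i=0}^N\chi(i/N)\binom Nix^i(1-x)^{N-i}=\sum_{N/2<j\le N}w_jx^j,\qquad t_j=\frac{3j}N-1.
\end{equation}
Lemma~\ref{lem:weights} shows that this is an extrapolation of degree $\lfloor N/4\rfloor$.

\begin{theo}[Bias for H\"older boundaries]\label{thm:holder}
Let $s>1$ and $m\ge1$. There are $c,C>0$ such that, for $H_0\in\mathcal C^s$ and the weights (\ref{eq:bern}) with $4(s+1)\le N\le c\log n$,
\[
\sup_{0<\alpha<1}\ \sup_{\mu\in\partial H}\bigl|P_\mu(p_m<\alpha)-\alpha\bigr|\le C\bigl\{n^{-(2m+1)/2}+n^{-(s-1)/2}N^{-s/2}\bigr\}.
\]
For each $\alpha$, the slope of the test $p_m<\alpha$ tends to $\varphi(z_\alpha)$.
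\end{theo}

With $N=\lfloor c\log n\rfloor$ and $2m+2>s$, the bound is $O(n^{-(s-1)/2}(\log n)^{-s/2})$. One level suffices for $s<4$, and two levels for $s<6$.

\section{Limits of accuracy}

\subsection{Lower bounds}

The next result applies to all tests, including randomized tests designed with full knowledge of $H$.

\begin{theo}[Lower bounds for the bias]\label{thm:lower}
Fix $\delta_0>0$. For every large $n$ there is $H_0\in\mathcal C^s$ for which every test with slope at least $\delta_0$ satisfies
\[
\bias(\phi)\ge c\,n^{-(s-1)/2}(\log n)^{-s/2}.
\]
Likewise, there is $H_0\in\mathcal G^\vartheta$ for which every such test satisfies $\bias(\phi)\ge\exp(-Cn^{1/(2\vartheta-1)})$.
\end{theo}

\subsection{Exponentially accurate $p$-values}

On a Gevrey boundary, Theorem~\ref{thm:order} gives every power of $n$. The much smaller bound of Theorem~\ref{thm:lower} can also be reached.

\begin{theo}[Bias for analytic and Gevrey boundaries]\label{thm:gevrey}
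Let $\vartheta\ge1$ and $0<\alpha_0<\frac12$. For every $H_0\in\mathcal G^\vartheta$ there is a nonrandomized $p$-value $p(Y)$ with
\[
\sup_{\alpha_0\le\alpha\le1-\alpha_0}\ \sup_{\mu\in\partial H}\bigl|P_\mu(p<\alpha)-\alpha\bigr|\le C\exp\bigl(-cn^{1/(2\vartheta-1)}\bigr).
\]
For these $\alpha$, the slope of the test $p<\alpha$ tends to $\varphi(z_\alpha)$.
\end{theo}

Combining Theorems~\ref{thm:holder}--\ref{thm:gevrey} gives the table in the Introduction.

\begin{coro}[Minimax bias]
Fix $0<\alpha<1$ and $0<\delta_0<\varphi(z_\alpha)$. For a class $\mathcal H$ of regions, let
$\mathcal B_n(\mathcal H)=\sup_{H_0\in\mathcal H}\inf\{\bias(\phi):\slope(\phi)\ge\delta_0\}$. Then, for all $s>1$ and $\vartheta\ge1$,
\[
\mathcal B_n(\mathcal C^s)\asymp n^{-(s-1)/2}(\log n)^{-s/2},\qquad
-\log\mathcal B_n(\mathcal G^\vartheta)\asymp n^{1/(2\vartheta-1)}.
\]
\end{coro}

The $p$-value of Theorem~\ref{thm:gevrey} uses derivatives of the boundary. We do not prove that the exponential rates can be attained from bootstrap frequencies alone, and we do not find the best constant in the exponent. The lower bounds concern the worst case over a class; special regions, such as balls, admit exact tests.

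\section{Asymptotic analysis of bootstrap methods}\label{sec:analysis}

We expand in the polynomial part of the boundary and linearize in the remainder. The expansions use only the chart at the point under consideration.

\subsection{Expansions of statistics}

Fix $s>1$ and a tangent chart at $\mu\in\partial H$. After multiplying $h_0$ by a cutoff, we may assume that its bounds hold on all of $\R^q$. Write
\[
h=h^\circ+r,\qquad h^\circ=\sum_{i=2}^k\eps^{i-1}h_i,
\]
where $h_i$ is the homogeneous Taylor term of $h_0$ of degree $i$. Then $|r|+|\nabla r|\le C\eps^{s-1}(1+|u|)^s$, and the $k$-th derivatives of $r$ have H\"older constant at most $C\eps^{s-1}$.

Put $a=\min(1,s-1)$, $\eps_*=\eps^{s-1+a}$ and $\Lambda=\sum_j|w_j|$. We write $\tO(x)$ for a quantity bounded by $C(\Lambda\log n)^Cx$. We assume $\Lambda\le n^c$, with $c$ so small that the finitely many factors $(\Lambda\log n)^C$ below are $O(\eps^{-a/2})$.

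A \emph{series} is a formal power series in $\eps$ whose coefficients are polynomials in the displayed variables and in the coefficients of the $h_i$. Since $\eps$ will enter only through $h^\circ$, the coefficient of $\eps^j$ involves only $h_2,\dots,h_{j+1}$. When a series is evaluated, it is truncated after $\eps^k$. For arguments of size $O(\log n)$, truncation commutes with products and substitutions up to $\tO(\eps^{k+1})$, which is $\tO(\eps_*)$.

Let $(Z,V)\sim N_{q+1}(0,I_{q+1})$ and $G_tF(u)=EF(u+\sqrt tZ)$. For a series $\zeta(Z)=O(\eps)$, let $\langle\zeta\rangle_z$ be the series obtained by expanding $\Phi^{-1}[E\Phi(z+\zeta(Z))]-z$.

\begin{lemm}[Averaging on the normal scale]\label{lem:probit}
Let $\log n\le\rho\le C\log n$ and $|z|\le\rho/2$. Let $\zeta(Z)=O(\eps)$ be a series, possibly depending on other variables of size $O(\log n)$, and let $|\xi(Z)|\le\tO(\eps^{s-1})(1+|Z|)^s$. Suppose that, on $\{|Z|,|V|\le\rho\}$, an event $\Omega$ lies between the two events $\{V\le z+\zeta+\xi\pm\tO(\eps_*)\}$. Then
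\[
\Phi^{-1}(P(\Omega))=z+\langle\zeta\rangle_z+E\xi+\tO(\eps_*).
\]
The part of $\langle\zeta\rangle_z$ of degree $i$ in $\zeta$ has degree at most $i-1$ in the explicit variable $z$.
\end{lemm}

We say that $T$ has the \emph{expansion $(T^\circ,A)$ on radius $\rho$} if
\[
T(y)=T^\circ(u,v)+Ar(u)+\tO(\eps_*)\qquad(y=(u,v),\ |y|\le\rho).
\]
Here $T^\circ=v+O(\eps)$ is a series, and $A$ is a linear combination of operators $G_t$, $0\le t\le C$, whose coefficients have absolute sum $O(\Lambda)$.

\begin{lemm}[Scaling law]\label{lem:scale}
Uniformly in $t\in[\frac12,2]$, the statistic $\psi_t$ has an expansion $(\psi_t^\circ,G_t)$ on any radius $O(\log n)$. The coefficient of $\eps^j$ in $\psi^\circ_t$ is a polynomial in $t$ of degree at most $(j+1)/2$.
\end{lemm}

Let $\hat u^\circ(u,v)$ be the series solving $\hat u=u-(v+h^\circ(\hat u))\nabla h^\circ(\hat u)$.

\begin{lemm}[One calibration]\label{lem:step}
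Let $T$ have the expansion $(T^\circ,A)$ on radius $\rho\in[16\log n,C\log n]$. Let $v=z+\zeta(u,z)$ be the series solving $T^\circ(u,v)=z$, and put $B^\circ(\theta,z)=\langle\zeta(\theta+Z,z)+h^\circ(\theta)\rangle_z$. For $|\theta|,|z|\le\rho/8$,
\begin{equation}\label{eq:dist}
\Phi^{-1}\bigl[P_{(\theta,-h(\theta))}(T\le z)\bigr]=z+B^\circ(\theta,z)+(I-G_1A)r(\theta)+\tO(\eps_*),
\end{equation}
and the same holds for $T<z$. Moreover, $\cP T$ has the expansion
$\bigl(T^\circ+B^\circ(\hat u^\circ,T^\circ),\,A+I-G_1A\bigr)$ on radius $\rho/16$.
\end{lemm}

Starting from radius $16^m\log n$, we obtain an expansion $(T_m^\circ,A_m)$ of $T_m$, with $A_1=\sum_jw_jG_{t_j}$ and $I-G_1A_m=(I-G_1)^{m-1}(I-G_1A_1)$. Hence, for $|z|\le\log n$,
\begin{equation}\label{eq:master}
\Phi^{-1}[P_\mu(T_m\le z)]=z+B_m^\circ(0,z)+(I-G_1)^{m-1}(I-G_1A_1)r(0)+\tO(\eps_*).
\end{equation}

\subsection{The two sources of bias}

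The next two lemmas treat the second and third terms on the right of (\ref{eq:master}).

\begin{lemm}[The polynomial part]\label{lem:formal}
For a fixed extrapolation of degree $d\ge2$, we have, as series,
\[
B_m^\circ(0,z)=-\tfrac43\bigl(-\tfrac12\Delta\bigr)^{m-1}\gamma_3+O(\eps^{2m+2}).
\]
\end{lemm}

\begin{lemm}[The remainder]\label{lem:weights}
The weights (\ref{eq:bern}) form an extrapolation of degree $\lfloor N/4\rfloor$ with $\Lambda\le3^N$. If $N\ge4(s+1)$, then
$\sup_u|(I-G_1A_1)r(u)|\le C\eps^{s-1}N^{-s/2}$.
\end{lemm}

\section{Calibration of analytic surfaces}\label{sec:analytic}

We now solve the calibration equation itself. The sample size plays no role in this section. Let $B_\rho$ be the open ball of radius $\rho$ about $0$ in $\mathbb C^q$, and $\|\cdot\|_\rho$ the supremum norm on it. Fix $z_0\ge1$. Unless stated otherwise, constants here depend only on $q$ and $z_0$.

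\subsection{The calibration equation}

For holomorphic $f,g$, complex $|z|<z_0$ and $M\ge1$, put $S=f-z-g$ and
\[
\cE_M(g)(\theta)=E\bigl[1_{|Z|\le M}\,\Phi\bigl(f(\theta)-S(\theta+Z)\bigr)\bigr]-\Phi(z).
\]
For real arguments, and apart from the truncation, this is the error in the probability of the acceptance region $\{v\le-S(u)\}$ when the mean is $(\theta,-f(\theta))$. Define
\begin{align*}
KF(x)&=E\bigl[1_{|Z|\le M}\,F(x+Z)\,e^{-\{f(x)-S(x+Z)\}^2/2}\bigr],\\
LF(x)&=E\bigl[1_{|Z|\le M}\,F(x+iZ)\,e^{\{f(x+iZ)-S(x)\}^2/2}\bigr].
\end{align*}
The operator $K$ is the linearization of $\sqrt{2\pi}\,\cE_M$, and $L$ is its counterpart for resampling with variance $-1$.

Suppose that $f$ is $\frac14$-Lipschitz on $B_\rho$ and $\|g\|_\rho,\|\tilde g\|_\rho\le1$. The argument of $\Phi$ then has modulus at most $z_0+1+|Z|/4$, so $\Phi,\Phi',\Phi''$ are bounded there by $Ce^{|Z|^2/8}$. Therefore
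\begin{gather}
\|\cE_M(g)-\cE_{M'}(g)\|_{\rho-M'}\le Ce^{-M^2/4}\qquad(M\le M'),\label{eq:trunc}\\
\|\cE_M(\tilde g)-\cE_M(g)-(2\pi)^{-1/2}K(\tilde g-g)\|_{\rho-M}\le C\|\tilde g-g\|_\rho^2.\label{eq:quad}
\end{gather}

\begin{lemm}[Inverting the linearized equation]\label{lem:linear}
There is $\kappa_0\in(0,\frac14]$ with the following property. Let $f,S$ be holomorphic and $\kappa_0$-Lipschitz on $B_\rho$, with $\|f-S\|_\rho\le z_0+1$, and let $8\le M<\rho/5$. Then there is a linear operator $J$ such that, for bounded holomorphic $F$ on $B_\rho$,
\begin{gather}
\|JF\|_{\rho-4M}\le C\|F\|_\rho,\qquad\|KJF-F\|_{\rho-5M}\le Ce^{-cM^2}\|F\|_\rho,\label{eq:right}\\
\|F\|_{\rho-3M}\le C\|KF\|_{\rho-M}+Ce^{-cM^2}\|F\|_\rho.\label{eq:left}
\end{gather}
The function $JF$ depends holomorphically on any parameter on which $S,F$ do, and it is real at real points if $f,S,F$ are.
\end{lemm}

\subsection{Existence and stability}

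A loss of $M$ in the radius buys a factor $e^{-cM^2}$. Newton's method turns this into the following result.

\begin{lemm}[Local solution]\label{lem:exist}
For every $\delta\in(0,\kappa_0/2]$ there are $\kappa\in(0,\delta]$ and $c>0$ such that the following holds for all large $R$. If $f$ is holomorphic and $\kappa$-Lipschitz on $B_R$ and real at real points, there is a holomorphic function $g(u,z)$ on $B_{3R/4}\times\{|z|<z_0\}$, real at real points, with
\[
|g|\le\delta,\qquad\|\cE_{R/100}(g(\cdot,z))\|_{R/2}\le e^{-cR^2}.
\]
\end{lemm}

To join solutions from different charts, we need them to be almost unique.

\begin{lemm}[Stability]\label{lem:unique}
There is $\delta_1>0$ with the following property. Let $f,g,\tilde g$ be holomorphic on $B_{R/16}$, with $f$ being $\kappa_0/2$-Lipschitz and $|g|,|\tilde g|\le\delta_1$. Suppose that $|\cE_{R/100}(g)-\cE_{R/100}(\tilde g)|\le e^{-c_1R^2}$ at the real points of $B_{R/20}$. Then $\|g-\tilde g\|_{R/100}\le e^{-c_2R^2}$ for all large $R$, where $c_2>0$ and the threshold for $R$ depend also on $c_1$.
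\end{lemm}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:probit}]
Put
\[
\Theta_z(x)=\frac{\Phi(z+x)-\Phi(z)}{\varphi(z)}=\int_0^xe^{-zy-y^2/2}\,dy.
\]
The coefficient of $x^i$ in $\Theta_z$, and hence in its inverse, is a polynomial in $z$ of degree at most $i-1$. Since $\langle\zeta\rangle_z=\Theta_z^{-1}(E\Theta_z(\zeta))$ formally, the last assertion follows. On $|x|\le c/(1+|z|)$, the $i$-th derivatives of $\Theta_z$ and $\Theta_z^{-1}$ are $O((1+|z|)^{i-1})$.

The event $\{|Z|,|V|\le\rho\}$ fails with probability $O(e^{-\rho^2/3})$, whereas $\varphi(z)\ge ce^{-\rho^2/8}$. So, up to an error smaller than any power of $\eps$, the ratio $\{P(\Omega)-\Phi(z)\}/\varphi(z)$ lies between the two numbers
$E[1_{|Z|\le\rho}\Theta_z(\zeta+\xi\pm\tO(\eps_*))]$.
The argument of $\Theta_z$ is $\tO(\eps^a)$, so $\Theta_z'=1+\tO(\eps^a)$ in the relevant range, and
\[
\Theta_z(\zeta+\xi\pm\tO(\eps_*))=\Theta_z(\zeta)+\xi+\tO(\eps_*).
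\]
Expand $\Theta_z(\zeta)$ to order $k$ and remove the indicator, again at a negligible cost. Applying $\Theta_z^{-1}$ and expanding in the same way gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Write $Y^*=(u+\sqrt tZ,v-\sqrt tV)$. Within the chart, $Y^*\notin H$ means $V<\{v+h(u+\sqrt tZ)\}/\sqrt t$. Lemma~\ref{lem:probit} gives the expansion, with
\[
\psi_t^\circ=v+\sqrt t\,\bigl\langle h^\circ(u+\sqrt tZ)/\sqrt t\bigr\rangle_{v/\sqrt t}.
\]
At $u=0$, the series inside the brackets is $\sum_i(\eps\sqrt t)^{i-1}h_i(Z)$. The coefficient of $\eps^j$, $j\ge1$, in $\psi^\circ_t$ is thus $t^{(j+1)/2}$ times a polynomial in $v/\sqrt t$ of degree at most $j-1$. This is a polynomial in $\sqrt t$ of degree at most $j+1$. It is even in $\sqrt t$, as is seen by replacing $(\sqrt t,Z)$ with $(-\sqrt t,-Z)$ and using $\Phi(-x)=1-\Phi(x)$. The claim therefore holds at $u=0$.

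For general $u$ we change the base point. It suffices to consider polynomial $h_0$, for which the expansion holds with arbitrarily large $s$ at all boundary points near the origin. Fix $y$. In a tangent chart at $\hat\mu(y)$, the point $y$ is $(0,\lambda)$, where $\lambda$ is the signed distance. Both $\lambda$ and the Taylor coefficients of $\partial H_0$ in this chart can be taken to be smooth functions of $\eps$ near $0$, and they do not involve $t$. Substituting them in the expansion for $u=0$ gives an asymptotic expansion of $\psi_t(y)$ whose $j$-th coefficient has degree at most $(j+1)/2$ in $t$. By uniqueness of asymptotic expansions, this is $\psi_t^\circ(u,v)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Since $\partial_vT^\circ=1+\tO(\eps)$, we have, for $|y|\le\rho$,
\[
T(y)-z=(1+\tO(\eps))\{v-z-\zeta(u,z)\}+Ar(u)+\tO(\eps_*).
\]
Write $Y=(\theta+Z,V-h(\theta))$. If $|Z|,|V|\le\rho/4$, then $|Y|\le\rho$, and both $\{T\le z\}$ and $\{T<z\}$ lie between the events
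\[
V\le z+\{\zeta(\theta+Z,z)+h^\circ(\theta)\}+\{r(\theta)-Ar(\theta+Z)\}\pm\tO(\eps_*).
\]
Lemma~\ref{lem:probit} gives (\ref{eq:dist}).

Now let $|y|\le\rho/16$. Since the origin is a boundary point, $|\hat\mu(y)|\le2|y|$. Hence $\hat\mu(y)=(\hat u,-h(\hat u))$ with $|\hat u|\le\rho/8$ and
$\hat u=u-(v+h(\hat u))\nabla h(\hat u)$.
Replacing $h$ by $h^\circ$ changes the right side by $\tO(\eps^{s-1})$ and makes it a $\tO(\eps)$-Lipschitz function of $\hat u$. So $\hat u=\hat u^\circ+\tO(\eps^{s-1})$ and $\hat u=u+\tO(\eps^a)$. Apply (\ref{eq:dist}) with $\theta=\hat u$ and $z=T(y)$. The gradients of $B^\circ$ and of $(I-G_1A)r$ are $\tO(\eps)$ and $\tO(\eps^{s-1})$, respectively. We may therefore replace $B^\circ(\hat u,T)$ by $B^\circ(\hat u^\circ,T^\circ)$, and $(I-G_1A)r(\hat u)$ by $(I-G_1A)r(u)$, with error $\tO(\eps_*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:formal}]
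For $m=1$ we repeat the calculation of \citet{S14} in the present notation. By Lemma~\ref{lem:scale}, $T_1^\circ=\psi_{-1}^\circ+O(\eps^4)$. The part of $B_1^\circ(0,z)$ linear in $h_i$ is $\eps^{i-1}(I-G_1A_1)h_i(0)$. It vanishes for $i\le4$, because $G_1A_1=\sum_jw_jG_{1+t_j}$ reproduces polynomials of degree at most $2d+1$. The term bilinear in $h_2,h_3$ vanishes by the reflection $u\to-u$. So we may take $h^\circ=u^TDu$. If $\zeta$ has cumulants $c_1,c_2,c_3$, then
\begin{equation}\label{eq:cum}
\langle\zeta\rangle_z=c_1-\tfrac12(z+c_1)c_2+\tfrac16(z^2-1)c_3+O(\eps^4).
\end{equation}
Modulo $\eps^4$, this gives
\[
\psi_t^\circ=(v+u^TDu+t\gamma_1)(1-2|Du|^2-t\gamma_2)+(v^2-t)(4u^TD^3u+\tfrac43t\gamma_3).
\]
The solution of $\psi^\circ_{-1}=z$ is $v=z+\zeta$ with
\[
\zeta=\gamma_1-u^TDu+z(2|Du|^2-\gamma_2)-(z^2+1)(4u^TD^3u-\tfrac43\gamma_3).
\]
For $u=Z$, its cumulants are $c_1=z\gamma_2-\frac83(z^2+1)\gamma_3$, $c_2=2\gamma_2-8z\gamma_3$ and $c_3=-8\gamma_3$. Then (\ref{eq:cum}) equals $-\frac43\gamma_3$, as required.

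Assume the lemma for $m$, for all smooth surfaces, and put $\nu=2m+1$. Take $h_0$ polynomial and fix $\theta,z$. We can expand the left side of (\ref{eq:dist}) to any order either in the chart at the origin or in a tangent chart at $(\theta,-h(\theta))$. Comparing the two expansions shows that $B_m^\circ(\theta,z)$ is the Taylor series in $\eps$ of
$\sum_{j\ge\nu}\eps^jb_j(\eps\theta,z)$.
Here $b_j(x,z)$ is the coefficient of $\eps^j$ in $B_m^\circ(0,z)$ when the base point is $(x,-h_0(x))\in\partial H_0$. It is smooth in $x$, and $b_\nu(x,z)=b(x)$ does not depend on $z$.

Write $T_{m+1}^\circ=\tilde T+U$, where $\tilde T=T_m^\circ+B_m^\circ(0,T_m^\circ)$. By the definition of $B^\circ_m$, the solution $v=z+\tilde\zeta(u,z)$ of $\tilde T=z$ satisfies $E\Phi(z+\tilde\zeta(Z,z))=\Phi(z)$ as series. Since $\hat u^\circ=u-2vDu+O(\eps^2)$,
\[
U=\eps^{\nu+1}\nabla b(0)\cdot(u-2vDu)+\eps^{\nu+2}\bigl\{\nabla_xb_{\nu+1}(0,v)\cdot u+\tfrac12u^T\nabla^2b(0)u\bigr\}+O(\eps^{\nu+3}).
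\]
Also $\tilde T=v+u^TDu-\gamma_1+O(\eps^2)$. The solution of $T^\circ_{m+1}=z$ is therefore $v=z+\tilde\zeta-U(u,z)+O(\eps^{\nu+3})$, and
\[
B^\circ_{m+1}(0,z)=-E\bigl[\{1-z(\gamma_1-Z^TDZ)\}\,U(Z,z)\bigr]+O(\eps^{\nu+3}).
\]
The terms odd in $Z$ have mean zero, which leaves $-\frac12\eps^{\nu+2}\tr\nabla^2b(0)$. At the centre of a tangent chart, $\tr\nabla^2$ is the Laplace--Beltrami operator of $\partial H_0$, and that of $\partial H$ is $\eps^2$ times it. This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We have $\Lambda\le\sum_i\binom Ni2^{N-i}=3^N$. Only terms with $N-i>N/4$ occur in the Bernstein expansion of $1-\chi_N$, so it has a zero of order at least $\lfloor N/4\rfloor+1$ at $x=1$. Putting $x=e^{-y}$ and differentiating at $y=0$ gives $\sum_jw_j=1$ and $\sum_jw_j(1+t_j)^i=0$ for $1\le i\le\lfloor N/4\rfloor$. This is the asserted degree.

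The operator $G_1A_1$ is convolution with a kernel whose Fourier transform is $\chi_N(e^{-3|\omega|^2/(2N)})$. The kernel is thus $N^{q/2}\mathcal K_N(\sqrt N u)$, where $\mathcal K_N$ has Fourier transform $\chi_N(e^{-3|\omega|^2/2})$. Bernstein polynomials satisfy $\sup|\chi_N^{(i)}|\le\sup|\chi^{(i)}|$ on $[0,1]$, and $\chi_N(0)=0$. By the chain rule these transforms form a bounded set in the Schwartz space. Hence so do the $\mathcal K_N$, and $\int|\mathcal K_N(u)||u|^sdu\le C$. The kernel has integral one and vanishing moments of orders $1,\dots,k$. Subtracting the Taylor polynomial of $r$ of degree $k$ at the point of evaluation gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Take $s=2m+3$ in (\ref{eq:master}). As the weights are fixed, the term containing $r$ is $O(\eps^{2m+2})$, and so is $\tO(\eps_*)$. By Lemma~\ref{lem:formal}, for $|z|\le\log n$,
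\[
\Phi^{-1}[P_\mu(T_m\le z)]=z-\tfrac43(-\tfrac12\Delta)^{m-1}\gamma_3+O\bigl(\eps^{2m+2}(1+|z|)^C\bigr).
\]
On applying $\Phi$, the factor $\varphi(z)$ absorbs the power of $1+|z|$. For $|z|>\log n$, monotonicity in $z$ shows that the tail probabilities are smaller than any power of $\eps$. Since $p_m<\alpha$ means $T_m>-z_\alpha$, we obtain (\ref{eq:main}).

For DAU, apply Lemma~\ref{lem:step} to each $\psi_{t_j}$, with $s=7$. By Lemma~\ref{lem:scale}, $\psi_t^\circ$ is a power series in $\eps$ and $\eps t$. The formal operations of Lemma~\ref{lem:step} preserve this property, so the coefficient of $\eps^i$ in the series of $\cP\psi_t$ has degree at most $i$ in $t$. For $d\ge5$, the series of $\sum_jw_j\cP\psi_{t_j}$ therefore agrees through $\eps^5$ with its value at $t=-1$, and so with $T_2^\circ$. Now (\ref{eq:dist}) gives the same formula as for $p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
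By Lemma~\ref{lem:weights}, $\Lambda\le n^{c\log3}$, which meets the assumption of Section~\ref{sec:analysis} for small $c$. The degree of the extrapolation is at least $\max(k,2)$. By Lemma~\ref{lem:scale}, the truncated series $T_1^\circ$ equals $\psi_{-1}^\circ$, so all the truncated series are independent of $N$. Lemma~\ref{lem:formal} gives $|B_m^\circ(0,z)|\le C\eps^{2m+1}(1+|z|)^C$.

The operator $I-G_1$ has norm at most $2$ on bounded functions. By Lemma~\ref{lem:weights}, the term containing $r$ in (\ref{eq:master}) is $O(\eps^{s-1}N^{-s/2})$. The last term is $O(\eps^{s-1+a/2})$, which is smaller. The bound follows on applying $\Phi$ as in the preceding proof. Finally, $T_m(y)=v+o(1)$ uniformly on $|y|\le\log n$, so the normal derivative of the power at $\mu$ is
$E[V1\{T_m(Z,V)>-z_\alpha\}]\to\varphi(z_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Differentiating the normal density shows that the $j$-th derivative of $\Pi$ in a unit direction is at most $\sqrt{j!}$ in absolute value, this being the $L^2$ norm of the $j$-th Hermite polynomial. Consider
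\[
H=\{v\le-\lambda\cos(\omega u_1)\},\qquad\lambda>0,\quad\ell=\lfloor\omega^2/10\rfloor\ge1.
\]
Let $x_j=(j\pi/\omega,0,\dots,0)\in\R^q$ and $\mu_j=(x_j,-(-1)^j\lambda)\in\partial H$. The outward normal at $\mu_j$ is the $v$ direction, so
\[
(-1)^j\{\Pi(x_j,0)-\alpha\}\ge\lambda\slope(\phi)-\bias(\phi)-\lambda^2.
\]
Average over $j=0,\dots,\ell$ with weights $2^{-\ell}\binom\ell j$. Up to sign, the left side becomes $2^{-\ell}$ times an $\ell$-th difference with step $\pi/\omega$. It is therefore at most $2^{-\ell}(\pi/\omega)^\ell\sqrt{\ell!}\le2^{-\ell}$. Thus
\[
\bias(\phi)\ge\lambda\slope(\phi)-\lambda^2-2^{-\ell}.
\]
If $2^{-\ell}\le\lambda^2$ and $\lambda\le\delta_0/4$, this gives $\bias(\phi)\ge\lambda\delta_0/2$.

The boundary of $H_0$ is a cosine of amplitude $\lambda/\sqrt n$ and frequency $\omega\sqrt n$. It belongs to $\mathcal C^s$ if $\lambda=c\sqrt n(\omega\sqrt n)^{-s}$ with $c$ small. Take $\omega^2=C_1\log n$. For $C_1$ large, $2^{-\ell}\le\lambda^2$, and the first assertion follows.

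Since $x^j/(j!)^\vartheta\le\exp(\vartheta x^{1/\vartheta})$ for $x\ge0$, the region belongs to $\mathcal G^\vartheta$ if
$\lambda=\exp\{-\vartheta(\omega\sqrt n/L_0)^{1/\vartheta}\}$.
Take $\omega^2=C_1^2n^{1/(2\vartheta-1)}$. Then $-\log\lambda=\vartheta(C_1/L_0)^{1/\vartheta}n^{1/(2\vartheta-1)}$, and again $2^{-\ell}\le\lambda^2$ for $C_1$ large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Both $K$ and $L$ satisfy bounds of the form $\|LF\|_{\rho'-M}\le C\|F\|_{\rho'}$ for $\rho'\le\rho$. Let $Z'$ be an independent copy of $Z$, and put $W=Z+iZ'$. Each of $KLF(x)$ and $LKF(x)$ has the form
\[
E\bigl[1_{|Z|,|Z'|\le M}\,F(x+W)\,e^{\Xi(x;W,\bar W)}\bigr],
\]
where, respectively,
\begin{align*}
2\Xi(x;\xi,\xi')&=\{f(x+\xi)-f(x)\}\bigl\{f(x+\xi)+f(x)-2S\bigl(x+\tfrac{\xi+\xi'}2\bigr)\bigr\},\\
2\Xi(x;\xi,\xi')&=\{S(x+\xi)-S(x)\}\bigl\{2f\bigl(x+\tfrac{\xi-\xi'}2\bigr)-S(x)-S(x+\xi)\bigr\}.
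\end{align*}
In both cases $\Xi$ is holomorphic for $x\in B_{\rho-2M}$ and $|\xi|,|\xi'|<2M$, and
\begin{equation}\label{eq:Xi}
|\Xi(x;\xi,\xi')|\le C\kappa_0|\xi|(1+|\xi|+|\xi'|).
\end{equation}
We treat the two products together.

\emph{Reduction to a differential operator.} For small $\kappa_0$, we have $|\Xi(x;W,\bar W)|\le1+|W|^2/8$. We may thus replace the indicator by $1_{|W|\le M}$, with relative error $O(e^{-M^2/4})$. The law of $W$ is invariant under $W\to\tau W$ for $|\tau|=1$, so $E[1_{|W|\le M}F(x+W)]=F(x)P(|W|\le M)$.

Let $F_j(x;\xi)=(\xi\cdot\nabla)^jF(x)/j!$. Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
|F_j(x;\xi)|\le\|F\|_{\rho'}(|\xi|/\sigma)^j\qquad(x\in B_{\rho'-\sigma}).
\end{equation}
Put $N=\lfloor M^2/64\rfloor$ and $P=\sum_{j=0}^NP_j$, where
\[
P_jF(x)=E\bigl[1_{|W|\le M}\,F_j(x;W)\,(e^{\Xi(x;W,\bar W)}-1)\bigr].
\]
This is a differential operator of order $j$ with holomorphic coefficients on $B_{\rho-2M}$. Using (\ref{eq:cauchy}) with $\sigma=2M$ for the Taylor terms of degree above $N$, we get
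\begin{equation}\label{eq:KL}
\|KLF-(I+P)F\|_{\rho'-2M}\le Ce^{-cM^2}\|F\|_{\rho'}\qquad(\rho'\le\rho),
\end{equation}
and likewise for $LK$ with its own $P$.

\emph{Bounds for $P_j$.} In the definition of $P_j$, replace $(W,\bar W)$ by $(\tau W,\bar W/\tau)$ and average over the circle $|\tau|=1$. For fixed $W\ne0$, the integrand is holomorphic in $\tau$ on $|W|/M\le|\tau|\le1$. By Cauchy's theorem we may average over $|\tau|=|W|/M$ instead. On that circle $|\tau W|=|W|^2/M$ and $|\bar W/\tau|=M$, so (\ref{eq:Xi}) gives $|\Xi|\le3C\kappa_0|W|^2$. For $\rho'\le\rho-2M$ and $\kappa_0$ small, (\ref{eq:cauchy}) now yields
\begin{equation}\label{eq:Pj}
\|P_jF\|_{\rho'-\sigma}\le\frac{C\kappa_0\,E[|W|^{2j+2}e^{|W|^2/8}]}{(M\sigma)^j}\|F\|_{\rho'}\le\frac14\Bigl(\frac{8j}{M\sigma}\Bigr)^j\|F\|_{\rho'}.
\end{equation}
Here we used $|W|^{2j}\le8^jj!\,e^{|W|^2/8}$. For $j=0$ the bound is $\frac14\|F\|_{\rho'}$, with no loss of radius.

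\emph{Neumann series.} Consider a word $P_{j_1}\cdots P_{j_l}$ of total order $j=\sum_bj_b\le2N$, and call $l+j$ its weight. Apply (\ref{eq:Pj}) to the $b$-th factor with $\sigma=Mj_b/j$. The total loss of radius is at most $M$, and the norm is at most $4^{-l}(8j/M^2)^j\le4^{-(l+j)}$. There are at most $2^{\nu-1}$ words of weight $\nu\ge1$.

Let $Q=\sum(-1)^lP_{j_1}\cdots P_{j_l}$, summed over words of weight at most $N$, including the empty word. Then $\|QF\|_{\rho-3M}\le2\|F\|_{\rho-2M}$. In $(I+P)Q-I$ and in $Q(I+P)-I$, all words of weight at most $N$ cancel. The remaining words occur at most once and have total order at most $2N$. Between the same balls, both operators therefore have norm at most $\sum_{\nu>N}2^{\nu-1}4^{-\nu}\le2^{-N}$.

Take $J=LQ$, with $Q$ built from $KL$. Then (\ref{eq:right}) follows from (\ref{eq:KL}) applied to $QF$ with $\rho'=\rho-3M$. Applying the $Q$ built from $LK$ to the $LK$ version of (\ref{eq:KL}) gives (\ref{eq:left}). Holomorphic dependence on parameters is clear from the formulas. Reality follows from the symmetries $Z\to-Z$ in $L$ and $W\to\bar W$ in $P_j$.
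\end{proof}

The remaining proofs use two elementary facts. First, let $M_j=2^{j/2}M_0$, $0<\delta\le\frac12$ and $C,C'\ge1$. If $e^{-c'M_0^2}\le\delta^2/(4CC')$, then induction shows that
\begin{equation}\label{eq:rec}
x_0\le\frac\delta{2C},\quad 0\le x_{j+1}\le Cx_j^2+C'e^{-c'M_j^2}\quad\Longrightarrow\quad x_j\le\frac{\delta^{2^j}}{2C}
\end{equation}
for nonnegative $x_j$. Second, if $F$ is holomorphic on $B_\rho$, with $|F|\le A$ there and $|F|\le\eta\le A$ at the real points, then
\begin{equation}\label{eq:two}
\|F\|_{\rho/4}\le A^{1-c}\eta^c
\end{equation}
for an absolute constant $c\in(0,1)$. To see this at $x+iy$, $y\neq0$, apply the two-constants theorem on the upper half of the unit disc to $\tau\mapsto F(x+\tau\rho y/(2|y|))$, at the point $\tau=2i|y|/\rho$.

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $M_j=2^{j/2}M_0$, $\rho_0=R$, $\rho_{j+1}=\rho_j-5M_j$ and $g_0=0$. Suppose that $\|g_j\|_{\rho_j}\le\delta$, and let $e_j$ be the supremum of $\|\cE_{M_j}(g_j)\|_{\rho_j-M_j}$ over $|z|<z_0$. By Cauchy's inequality, $g_j$ is $\delta$-Lipschitz on $B_{\rho_j-M_j}$. So Lemma~\ref{lem:linear} applies on that ball with $S=f-z-g_j$ and $M=M_j$. Define
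\[
g_{j+1}=g_j-\sqrt{2\pi}\,J\cE_{M_j}(g_j)\quad\text{on }B_{\rho_{j+1}}.
\]
By (\ref{eq:trunc}), (\ref{eq:quad}) and (\ref{eq:right}), as long as $e_j$ is small,
\[
\|g_{j+1}-g_j\|_{\rho_{j+1}}\le Ce_j,\qquad e_{j+1}\le Ce_j^2+Ce^{-cM_j^2}.
\]
Also $e_0\le C\kappa+Ce^{-M_0^2/4}$. Choose $M_0$ large and $\kappa$ small in terms of $\delta$. Then (\ref{eq:rec}) gives $e_j\le\delta^{2^j}/(2C)$. The corrections sum to at most $\frac12\sum_j\delta^{2^j}\le\delta$, so the induction continues.

Stop at the last $j$ with $\sum_{i\le j}M_i\le R/100$. Then $\rho_j\ge0.95R$, $cR\le M_j\le R/100$ and $2^j=M_j^2/M_0^2$. By (\ref{eq:trunc}), $g=g_j$ satisfies the asserted bound. Each step preserves reality and holomorphy in $z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
By (\ref{eq:two}), $\|\cE_{R/100}(g)-\cE_{R/100}(\tilde g)\|_{R/80}\le Ce^{-cc_1R^2}$. Let $M_j=2^{j/2}M_0$, $\rho_0=R/80$, $\rho_{j+1}=\rho_j-3M_j$ and $x_j=\|\tilde g-g\|_{\rho_j}$. We continue as long as $3\sum_{i\le j}M_i\le R/400$, so that $\rho_j\ge R/100$. For small $\delta_1$, Lemma~\ref{lem:linear} applies with $S=f-z-g$. By (\ref{eq:trunc}) and (\ref{eq:quad}), with $M=M_j$,
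\[
\|K(\tilde g-g)\|_{\rho_j-M_j}\le Cx_j^2+C'e^{-c'M_j^2},
\]
where $c'$ depends on $c_1$ but $C$ does not. By (\ref{eq:left}), $x_{j+1}$ obeys a bound of the same form. Choose $\delta_1\le1/(8C)$, and then $M_0$ large in terms of $c_1$. Now (\ref{eq:rec}) applies with $\delta=\frac12$. At the last step $2^j\ge cR^2/M_0^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Put $z_1=|z_{\alpha_0}|+1$ and $z_0=z_1+1$. Let $\delta$ be small, as specified below, and take $\kappa$ from Lemma~\ref{lem:exist}. Set
\[
R=(c_0\sqrt n)^{1/(2\vartheta-1)}
\]
with $c_0$ small. We shall show that the bias is $O(e^{-cR^2})$.

\emph{Local solutions.} In a tangent chart at $\mu\in\partial H$, let $f$ be the Taylor polynomial of $h$ of degree $\lceil2R^2\rceil$. For $2\le j\le3R^2$ we have $j!\le(3R^2)^{j-1}$. The Taylor term of degree $j$ is therefore bounded on $B_R$ by
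\[
\sqrt n\,(CR/\sqrt n)^j(j!)^{\vartheta-1}\le CR(Cc_0)^{j-1},
\]
and its gradient by $Cj(Cc_0)^{j-1}$. The first bound also applies to the Lagrange remainder at real points. For small $c_0$, it follows that $f$ is $\kappa$-Lipschitz on $B_R$, and that $|\nabla h|\le\kappa$ and $|h-f|\le e^{-R^2}$ at the real points of $B_R$. Let $g$ be given by Lemma~\ref{lem:exist}. Cauchy's inequality gives $|\partial_zg|\le\delta<1$ for $|z|\le z_1$. The local acceptance regions
\begin{equation}\label{eq:local}
v\le z-f(u)+g(u,z)
\end{equation}
thus increase continuously with $z\in[-z_1,z_1]$.

\emph{Definition of the $p$-value.} Choose a locally finite subset of $\partial H$ that comes within distance $1$ of every boundary point. Let $\mu^\dagger(y)$ be its point nearest to $y$, with ties broken by a fixed ordering. If $|y-\mu^\dagger(y)|<R/2$, declare $y\in\mathcal A_z$ when (\ref{eq:local}) holds in the chart at $\mu^\dagger(y)$. Otherwise declare $y\in\mathcal A_z$ when $y\in H$. Let $T(y)$ be the least $z\in[-z_1,z_1]$ with $y\in\mathcal A_z$, or $z_1$ if there is none, and put $p=\bar\Phi(T)$. Then $\{T\le z\}=\mathcal A_z$ for $|z|<z_1$.

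\emph{Comparison of charts.} Fix a real $|z|<z_1$ and $\mu\in\partial H$, and work in the chart at $\mu$. If $|y|<R/100$, then $\mu^\dagger=\mu^\dagger(y)$ satisfies $|\mu^\dagger|\le R/40$. Fix such a $\mu^\dagger$, and mark the objects of its chart by a dagger. The function $\Psi(y)=v^\dagger+f^\dagger(u^\dagger)$ is holomorphic for complex $y$ with $|y-\mu^\dagger|<R/2$. The two normals differ by $O(\kappa)$, so $\partial_v\Psi=1+O(\kappa)$.

The function $\Psi(u,-f(u))$ is $O(R)$ on $B_{R/4}$. It is $O(e^{-R^2})$ at real points, because both polynomial graphs approximate $\partial H$. By (\ref{eq:two}), it is $O(e^{-cR^2})$ on $B_{R/16}$. Hence, for $u\in B_{R/16}$, complex $|w|\le z_0+1$ and large $R$,
\[
\Psi(u,w-f(u))-g^\dagger(u^\dagger,z)-z=w-z+O(\kappa+\delta).
\]
By Rouch\'e's theorem, the left side has exactly one zero in $|w-z|<1$. Write it as $w=z+\tilde g(u)$. Then $\tilde g$ is holomorphic, real at real points, and $|\tilde g|\le C\delta$. We choose $\delta$ so that this bound and $\delta$ are at most $\delta_1$. For real $y$, the function $\Psi-g^\dagger$ is increasing in $v$. So, for $|u|<R/16$ and $|y|<R/4$, the acceptance region of the chart at $\mu^\dagger$ is
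\begin{equation}\label{eq:other}
v\le z-f(u)+\tilde g(u).
\end{equation}

For real $|\theta|<R/20$, the point $(\theta,-f(\theta))$ is within $2e^{-R^2}$ of a point $(\theta^\dagger,-f^\dagger(\theta^\dagger))$ with $|\theta^\dagger|<R/2$. A shift of the mean changes any probability by at most the length of the shift, and the normal distribution puts mass $O(e^{-cR^2})$ beyond distance $R/100$ from its mean. The bound of Lemma~\ref{lem:exist} for $g^\dagger$ therefore gives $\cE_{R/100}(\tilde g)(\theta)=O(e^{-cR^2})$. The same bound holds for $g$. By Lemma~\ref{lem:unique},
$\|\tilde g-g\|_{R/100}\le e^{-cR^2}$, uniformly in $\mu^\dagger$.

\emph{Conclusion.} By (\ref{eq:other}), within the ball $|y|<R/100$ the set $\mathcal A_z$ lies between the two regions $v\le z-f(u)+g(u,z)\pm e^{-cR^2}$. Consequently
\[
P_\mu(T\le z)=\Phi(z)+\cE_{R/100}(g)(0)+O(e^{-cR^2})=\Phi(z)+O(e^{-cR^2}).
\]
Taking $z=-z_\alpha$ proves the bound for the bias.

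Finally, $f(0)=0$ and $\nabla f(0)=0$. Cauchy's inequality shows that $f(u)$ and $g(u,z)-g(0,z)$ are $O(1/R)$ for bounded $u$. The last display then forces $g(0,z)\to0$. So $\mathcal A_z$ converges on bounded sets to the half-space $v\le z$, uniformly in $\mu$, and the slope tends to $\varphi(z_\alpha)$.
\end{proof}

\end{document}
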